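# Fano threefolds lift to the Witt vectors: a short proof via the dual variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kawakami and Tanaka on liftability, Akizuki–Nakano vanishing and Hodge numbers of smooth Fano threefolds in characteristic p. The key observation is that a nonzero obstruction space H²(X,T_X) would force the dual variety of the anticanonical model to lie on a quadric. Elementary projective geometry rules this out. The argument is the same in every positive characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, let $W=W(k)$, and let $K=\operatorname{Frac}W$. A *Fano threefold* is a smooth projective threefold with ample $-K_X$. A *lift* of $X$ is a flat projective $W$-scheme with special fibre $X$; it is automatically smooth.

**Theorem** (Kawakami–Tanaka). *Let $X$ be a Fano threefold over $k$.*

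* **(A)** *$X$ has a lift.*
* **(B)** *$H^j(X,\Omega^i_X\otimes A^{-1})=0$ for every ample line bundle $A$ and $i+j<3$.*
* **(C)** *The Hodge to de Rham spectral sequence of $X$ degenerates at $E_1$, and every $H^m_{\rm cris}(X/W)$ is torsion-free.*
* **(D)** *For every lift, the geometric generic fibre $X_{\bar K}$ has the same Hodge numbers as $X$.*

### Previous work

The paper [KT1] proves the theorem when $-K_X$ is very ample and generates $\operatorname{Pic}X$. We call this the *main case*. The other cases are treated in [KT2].

The proof in [KT1] corrects and completes an approach of Shepherd-Barron [SB]. In genus at least 7 it uses two-ray games, rationality constructions, Lefschetz pencils and moduli of K3 surfaces, with separate arguments for $(p,g)=(2,9)$ and $(3,10)$. In genus 6 it constructs Gushel–Mukai models and computes their cohomology.

Petrov's theorem [Pe] gives liftability and vanishing for quasi-$F$-split Fano threefolds, but not all Fano threefolds are quasi-$F$-split. Explicit Mukai models are now available [T3, KaT], through substantial further work. The application to Fano threefolds in [IY] takes the theorem as an input. I know of no earlier proof simpler than that of [KT1, KT2].

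### What is new

The statement is not new; the proof is.

* A local computation shows that, in the main case, $H^2(X,T_X)\ne0$ forces the dual variety to lie on a quadric (Proposition 3). We exclude this uniformly in genus at least 5 (Proposition 5). No K3 surfaces, birational geometry or bound on the genus are needed.
* We deduce (B)–(D) for any Fano threefold that lifts and has no global 2-forms (Proposition 6). Lifting Brauer classes replaces the rationality constructions and the genus 6 computations.

Sections 2–4 prove the main case, and so replace the proof in [KT1]. Section 5 obtains all other cases from the known list of primitive Fano threefolds.

### Inputs

Besides standard general theorems, Sections 2–4 use the following facts.

* **(F1)** A Fano threefold has $H^i(X,\mathcal O_X)=0$ for $i>0$ and torsion-free Picard group ([SB], [Kaw, Corollary 3.7], [T1, Theorem 2.4]). Hence $c_1c_2=24$ by Riemann–Roch.
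* **(F2)** Its second $\ell$-adic Betti number equals its Picard number $\rho$ [GJ, Theorem 1.2].
* **(F3)** A *complex* Fano threefold has torsion-free $H^3(-,\mathbb Z)$. Equivalently, Fano threefolds over algebraically closed fields of characteristic zero have trivial Brauer group. This is a well-known consequence of the classical classification; see [CHNP, Remark 5.8(ii)].

Fact (F3) is used only for (C) and (D). We also use the elementary description of genus 3 and 4 as complete intersections.

Throughout, $\Omega^i=\Omega^i_X$, $H=-K_X$ and $\mathcal O(1)=\mathcal O_X(H)$. We write $\mathbb P(U)$ for the space of lines in $U$, and $\operatorname{Br}=H^2_{\text{ét}}(-,\mathbb G_m)$.

## 2. Two lemmas on differential forms

Let $X$ be a Fano threefold. Suppose $\varphi:X\to\mathbb P(U)$ is a morphism with $\varphi^*\mathcal O_{\mathbb P(U)}(1)=\mathcal O(1)$. It is finite, since $H$ is ample. Put
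$$\mathcal T=T_X(-1)\cong\Omega^2,\qquad \mathcal U=(U\otimes\mathcal O)/\mathcal O(-1).$$
The differential of $\varphi$ is a map $\mathcal T\to\mathcal U$.

By (F1) and Serre duality, $H^0(\mathcal O(-1))=H^1(\mathcal O(-1))=0$. The definition of $\mathcal U$ and the sequence $0\to U\otimes\mathcal O(-1)\to S^2U\otimes\mathcal O\to S^2\mathcal U\to0$ therefore give
$$H^0(\mathcal U)=U,\qquad H^0(S^2\mathcal U)=S^2U. \tag{1}$$

**Lemma 1.** *If $\varphi$ is generically unramified and $\rho(X)\le10$, then $H^0(\Omega^2)=0$.*

*Proof.* Let $\xi$ be a nonzero section of $\mathcal T$. Since $\mathcal T\to\mathcal U$ is injective, the image of $\xi$ is a nonzero vector $u\in U=H^0(\mathcal U)$. So $\xi$ can vanish only on the finite set $\varphi^{-1}([u])$, and hence $c_3(\mathcal T)\ge0$. But $c_3(X)$ is the $\ell$-adic Euler characteristic, so (F1) and (F2) give
$$c_3(T_X\otimes\omega_X)=c_3(X)-c_1c_2\le 2+2\rho-24<0.\qquad\square$$

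The next lemma is a standard use of the Cartier operator; compare [GK].

**Lemma 2.** *Let $X$ be a Fano threefold with $H^0(\Omega^2)=0$. Then:*

1. *$d:H^1(\Omega^1)\to H^1(\Omega^2)$ is zero;*
2. *$H^0(\Omega^1)=0$;*
3. *if $\operatorname{Br}(X)[p]=0$, then $H^1(\Omega^1)$ is spanned by Chern classes of line bundles.*

*Proof.* Let $B^i\subset Z^i$ be the sheaves of exact and closed $i$-forms. By (F1), $B^1=F_*\mathcal O/\mathcal O$ has no cohomology. The Cartier sequence
$$0\to B^1\to Z^1\xrightarrow{C}\Omega^1\to0$$
thus gives $p^{-1}$-linear bijections $C:H^j(Z^1)\to H^j(\Omega^1)$.

Now consider
$$0\to Z^1\xrightarrow{\iota}\Omega^1\xrightarrow{d}B^2\to0.$$
Since $H^0(B^2)\subset H^0(\Omega^2)=0$, the map $\iota$ is injective on $H^j$ for $j=0,1$. It is then bijective, because the dimensions agree. As $d\iota=0$, this proves (1).

For $j=0,1$, the map $\iota C^{-1}$ is a $p$-linear bijection of $H^j(\Omega^1)$, so its fixed vectors span that space. There is an exact sequence of étale sheaves [Il, 0.2.1.18]
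$$0\to\mathbb G_m/p\xrightarrow{d\log}Z^1\xrightarrow{\iota-C}\Omega^1\to0.$$
It shows that every fixed vector comes from $H^j_{\text{ét}}(\mathbb G_m/p)$.

Finally use $0\to\mathbb G_m\xrightarrow{p}\mathbb G_m\to\mathbb G_m/p\to0$ on $X_{\text{ét}}$. It gives $H^0(\mathbb G_m/p)=\operatorname{Pic}(X)[p]=0$ and an exact sequence
$$\operatorname{Pic}X\to H^1_{\text{ét}}(\mathbb G_m/p)\to\operatorname{Br}(X)[p].$$
This proves (2) and (3). $\square$

## 3. Liftability in the main case

Assume that $H$ is very ample and $\operatorname{Pic}X=\mathbb ZH$. Put $V=H^0(\mathcal O(1))$, $U=V^*$ and $n=\dim V$, so that $X\subset\mathbb P(U)$. By Lemma 1, $H^0(\Omega^2)=0$.

Now $\mathcal T$ is a subbundle of $\mathcal U$. Its preimage $\widehat T\subset U\otimes\mathcal O$ has rank 4, and $\mathbb P(\widehat T_x)$ is the embedded tangent space at $x$. Let
$$E=\widehat T^{\perp}\subset V\otimes\mathcal O.$$
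Thus $E_x$ consists of the sections vanishing to order at least two at $x$, and $E^*=\mathcal U/\mathcal T$. The dual variety of $X$ is the union of the spaces $\mathbb P(E_x)$. From $0\to\mathcal O\to\widehat T(1)\to T_X\to0$ we get
$$c(\widehat T(1))=c(T_X),\qquad \det E\cong\det\widehat T\cong\mathcal O(-3). \tag{2}$$

**Proposition 3.** *If $H^1(\Omega^1(-1))\ne0$, then some nonzero quadratic form on $V$ vanishes on every $E_x$.*

*Proof.* Consider the following composite of maps of sheaves of $k$-vector spaces:
$$\theta:\ \mathcal O(-1)\otimes\Omega^1\to U\otimes_k\Omega^1\xrightarrow{1\otimes d}U\otimes_k\Omega^2\to\mathcal U\otimes\Omega^2\cong\mathcal U\otimes\mathcal T.$$
By Lemma 2(1), $\theta$ induces zero on $H^1$.

Choose local coordinates $z_1,z_2,z_3$ and a local generator $f$ of $\mathcal O(-1)$, viewed as a $U$-valued function. The images $e_i\in\mathcal U$ of $\partial f/\partial z_i$ form a basis of $\mathcal T$. Since $f$ maps to zero in $\mathcal U$, the Leibniz rule gives
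$$\theta(f\otimes\alpha)=\sum_i e_i\otimes(dz_i\wedge\alpha).$$
In particular, $\theta$ is $\mathcal O$-linear.

Up to a common unit, the isomorphism $\Omega^2\cong\mathcal T$ sends $dz_2\wedge dz_3$, $dz_3\wedge dz_1$, $dz_1\wedge dz_2$ to $e_1,e_2,e_3$. Up to that unit,
$$\theta(f\otimes dz_3)=e_2\otimes e_1-e_1\otimes e_2,$$
and cyclically. In every characteristic, these three tensors form a basis of the kernel of the multiplication $\mathcal U\otimes\mathcal T\to S^2\mathcal U$. We obtain an exact sequence
$$0\to\Omega^1(-1)\xrightarrow{\theta}\mathcal U\otimes\mathcal T\to S^2\mathcal U\to S^2(E^*)\to0.$$

Let $\mathcal G$ be the kernel of $S^2\mathcal U\to S^2(E^*)$. Since $H^1(\theta)=0$, the connecting map $H^0(\mathcal G)\to H^1(\Omega^1(-1))$ is surjective. By (1), $H^0(\mathcal G)$ is the space of quadratic forms on $V$ vanishing on every $E_x$. $\square$

To exclude such a form we need two facts about tangent spaces.

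**Lemma 4.**

1. *No nonzero $u\in U$ lies in $\widehat T_x$ for all $x$ in a dense open subset of $X$.*
2. *Let $D\subset X$ be a prime divisor and $\ell\subset\mathbb P(U)$ a line. If $\ell\subset\mathbb P(\widehat T_x)$ for all $x\in D$, then $\ell\subset X$.*

*Proof.* (1) Such a $u$ would lie in every $\widehat T_x$ and give a nonzero section of $\mathcal T\cong\Omega^2$.

(2) Suppose $\ell=\mathbb P(\Lambda)\not\subset X$. Set-theoretically, $X$ is cut out by hypersurfaces of degree at most $H^3$, namely cones over its projections. One of them does not contain $\ell$. So $\ell\cap D$ has length at most $H^3$.

The inclusion $\mathcal O(-1)\subset\widehat T$ gives a section of the rank 2 bundle
$$\mathcal R=\big(\widehat T|_D/(\Lambda\otimes\mathcal O_D)\big)(1).$$
Its zero scheme is $\ell\cap D$, because $\mathcal R$ is a subbundle of $(U/\Lambda)\otimes\mathcal O_D(1)$. By (2), $c(\mathcal R)=c(T_X)(1+H)^{-2}|_D$. Write $D\sim mH$ with $m\geq1$. As $D$ is Cohen–Macaulay,
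$$\operatorname{length}(\ell\cap D)=c_2(\mathcal R)=(c_2(X)+H^2)\cdot D=m(24+H^3)>H^3.$$
This is a contradiction. $\square$

We recall some facts valid in every characteristic [Ch]. The *vertex* of a quadratic form $Q$ on $V$ is the subspace
$$R=\{w: Q(v+w)=Q(v)\text{ for all }v\}.$$
In suitable coordinates, the form induced on $V/R$ is $y_1y_2+\dots+y_{2m-1}y_{2m}$, plus $y_{2m+1}^2$ if the dimension is odd. A subspace is *isotropic* if $Q$ vanishes on it. The maximal isotropic subspaces of $V/R$ have dimension $m$. On the variety parametrising them, the determinant of the tautological bundle is a square: the Plücker line bundle is the square of the spinor line bundle.

**Proposition 5.** *If $n\ge7$, no nonzero quadratic form on $V$ vanishes on every $E_x$.*

*Proof.* Suppose $Q$ is such a form, with vertex $R$. Put $\bar V=V/R$ and $r=\dim\bar V>0$. The image $\bar E_x\subset\bar V$ of $E_x$ is isotropic. Its annihilator in $\bar V^*\subset U$ is
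$$\Lambda_x=\bar V^*\cap\widehat T_x.$$
On a dense open set $X^\circ$, the dimensions $a=\dim\bar E_x$ and $b=\dim\Lambda_x$ are constant. They satisfy
$$a+b=r,\qquad a\le b\le4.$$
In particular $b>0$. By Lemma 4(1), the morphism $\gamma:x\mapsto\bar E_x$ on $X^\circ$ is not constant. There are therefore infinitely many isotropic subspaces of dimension $a$. This forces $a\ge1$ and $r\ge3$, so $b\ge2$.

*Case $b=2$.* Then $(a,r)=(1,3)$ or $(2,4)$. The isotropic subspaces of dimension $a$ are the points of a conic, or the lines on a smooth quadric surface. So $\gamma$ maps to a curve, and its nonempty fibres are surfaces.

Apply Lemma 4(2) to the closure of a component of each fibre. It shows that the infinitely many lines $\mathbb P(\Lambda_x)$ all lie on $X$. If $r=3$, they are dense in the plane $\mathbb P(\bar V^*)$. If $r=4$, they are dense in the dual quadric surface. Thus $X$ contains a surface of degree at most 2. But the degree of every surface in $X$ is divisible by $H^3\ge n-3\geq4$, a contradiction.

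*Case $b\ge3$.* For $x\in X^\circ$, the image of $R$ in $V/E_x$ has dimension $4-b\le1$. Suppose $s,t\in R$ are independent. At a general point, some nonzero combination of them vanishes to order at least two, so $d(s/t)=0$. Then $s/t$ is a $p$-th power in $k(X)$. This is impossible: since $\operatorname{Pic}X=\mathbb ZH$, the sections $s$ and $t$ define distinct prime divisors. Hence $\dim R\le1$.

The set $Z=\{x:R\cap E_x\ne0\}$ is therefore empty or the singular locus of a prime divisor. It has codimension at least two in $X$. On $X\setminus Z$, the bundle $E$ is an isotropic subbundle of $\bar V\otimes\mathcal O$ of rank $a=n-4\ge3$. It is maximal isotropic, since $r=a+b\le2a+1$. So $\det E$ is a square in $\operatorname{Pic}(X\setminus Z)=\mathbb ZH$. This contradicts $\det E=\mathcal O(-3)$. $\square$

**Proof of (A) in the main case.** We claim that $H^1(\Omega^1(-1))=0$. For $n\ge7$ this follows from Propositions 3 and 5.

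If $n\le6$, then $X$ is a quartic in $\mathbb P^4$ or a complete intersection of a quadric and a cubic in $\mathbb P^5$, by a count of sections [T2, Proposition 2.8(1),(2)]. Then $H^1(\mathcal O(m))=H^2(\mathcal O(m))=0$ for all $m$. The Euler sequence gives $H^1(\Omega^1_{\mathbb P(U)}(-1)|_X)=0$, and the conormal sequence gives the claim.

By Serre duality, $H^2(T_X)=0$, so $X$ has a smooth formal lift over $W$. Its anticanonical bundle lifts the ample bundle $\omega_X^{-1}$. By Grothendieck's existence theorem, the formal lift algebraizes to a projective one. $\square$

## 4. From a lift to (B), (C) and (D)

**Proposition 6.** *Let $X$ be any Fano threefold with $H^0(\Omega^2)=0$, and let $\mathcal X$ be any lift of $X$. Then (B) and (C) hold, and (D) holds for $\mathcal X$.*

*Proof.* Since $H^2(\mathcal O_X)=0$, every line bundle on $X$ extends to $\mathcal X$.

**Step 1: vanishing.** Every ample $A$ has a nonzero section. This is clear in the main case. In general, Riemann–Roch gives
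$$\chi(A)+\chi(A^{-1})=2+\tfrac12H\cdot A^2>0.$$
Kodaira vanishing on $X_{\bar K}$ gives $\chi(A^{-1})\le0$ and $\chi(A)=h^0(A_{\bar K})$. So $h^0(A)>0$ by semicontinuity. It follows that $H^0(\Omega^2\otimes A^{-1})=0$.

For the other groups we follow Deligne–Illusie–Raynaud. By [DI, Théorème 2.1], for every $p$ the lift gives
$$\tau_{\le1}F_*\Omega^\bullet\simeq\mathcal O\oplus\Omega^1[-1].$$
The cone of $\tau_{\le1}F_*\Omega^\bullet\to F_*\Omega^\bullet$ has cohomology only in degrees at least 2. So for $m\le2$ there is an injection
$$H^m(A^{-1})\oplus H^{m-1}(\Omega^1\otimes A^{-1})\hookrightarrow\mathbb H^m(F_*\Omega^\bullet\otimes A^{-1}).$$
The right side vanishes if $H^j(\Omega^i\otimes A^{-p})=0$ for all $i+j=m$. Thus (B) for $A^p$ implies (B) for $A$. By Serre duality and Serre vanishing, (B) holds for $A^{p^e}$ when $e\gg0$. Descending induction proves (B).

**Step 2: $\operatorname{Br}(X)[p]=0$.** For a scheme $Y$, let $\mathcal K_Y$ be the complex $[\mathbb G_m\xrightarrow{p}\mathbb G_m]$ on $Y_{\text{ét}}$, in degrees 0 and 1. There is a natural surjection $\mathbb H^2(Y,\mathcal K_Y)\to\operatorname{Br}(Y)[p]$.

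Let $i:X\to\mathcal X$ be the inclusion. The cohomology sheaves of $\mathcal K_{\mathcal X}$ are torsion, so proper base change gives
$$\mathbb H^2(\mathcal X,\mathcal K_{\mathcal X})=\mathbb H^2(X,i^{-1}\mathcal K_{\mathcal X}).$$
Consider the étale sheaves $I_m=1+p^m\,i^{-1}\mathcal O_{\mathcal X}$ for $m\geq1$. By flatness, $I_m/I_{m+1}\cong\mathcal O_X$. The map $i^{-1}\mathcal K_{\mathcal X}\to\mathcal K_X$ is surjective, with kernel $[I_1\xrightarrow{p}I_1]$.

For every $p$, including $2$, we have
$$(1+p^2y)^p=1+p^3\big(y+p\,h(y)\big)\quad\text{with }h\in\mathbb Z[y].$$
Hensel's lemma on stalks shows that the $p$-th power map $I_2\to I_3$ is bijective. The kernel complex is therefore quasi-isomorphic to $[I_1/I_2\to I_1/I_3]$. By (F1) these two sheaves have no higher cohomology, so this complex has $\mathbb H^3=0$. Hence $\mathbb H^2(\mathcal X,\mathcal K_{\mathcal X})\to\mathbb H^2(X,\mathcal K_X)$ is surjective.

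So each $\alpha\in\operatorname{Br}(X)[p]$ extends to some $\tilde\alpha\in\operatorname{Br}(\mathcal X)$. By (F3), $\tilde\alpha$ vanishes on $X_{\bar K}$, hence on $\mathcal X_{K'}$ for a finite extension $K'/K$. Let $W'$ be the ring of integers of $K'$. The scheme $\mathcal X_{W'}$ is regular and integral, so its Brauer group injects into that of its function field. Thus $\tilde\alpha$ vanishes on $\mathcal X_{W'}$. Since $k$ is algebraically closed, the special fibre of $\mathcal X_{W'}$ is again $X$. Hence $\alpha=0$.

**Step 3: Hodge numbers.** By (F1), Lemma 2(2) and the hypothesis, $h^{0,i}(X)=h^{i,0}(X)=0$ for $i>0$. The same holds for $X_{\bar K}$ by semicontinuity.

By Step 2 and Lemma 2(3), $H^1(\Omega^1)$ is spanned by Chern classes of line bundles. (The last remark of [KT1], credited there to Ambrosi, also points to the Brauer group for this purpose.) These line bundles extend to $\mathcal X$, so $M=H^1(\mathcal X,\Omega^1_{\mathcal X/W})$ surjects onto $H^1(\Omega^1)$. Since $H^0(\Omega^1)=0$, we get an exact sequence
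$$0\to M\xrightarrow{p}M\to H^1(\Omega^1)\to0.$$
So $M$ is free, and $h^{1,1}(X)=h^{1,1}(X_{\bar K})$. The constancy of $\chi(\Omega^1)=h^{1,2}-h^{1,1}$ gives the equality for $h^{1,2}$. Serre duality gives the remaining equalities, proving (D).

**Step 4: degeneration and torsion.** Put $M^m=H^m_{\rm cris}(X/W)=H^m_{\rm dR}(\mathcal X/W)$. Then $M^m/p$ injects into $H^m_{\rm dR}(X)$. Using degeneration in characteristic zero,
$$\sum_{i+j=m}h^{i,j}(X_{\bar K})=\operatorname{rank}M^m\le\dim M^m/p\le\dim H^m_{\rm dR}(X)\le\sum_{i+j=m}h^{i,j}(X).$$
By (D), all three inequalities are equalities. The first then says that $M^m$ is torsion-free, and the last gives degeneration at $E_1$. $\square$

This completes the proof of the theorem in the main case.

## 5. All other Fano threefolds

By Proposition 6, it suffices to show that $X$ lifts and that $H^0(\Omega^2_X)=0$. We use induction on $\rho(X)$.

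### Blow-ups

Suppose $X$ is the blow-up of a Fano threefold $Y$ along a smooth curve $\Gamma$ with normal bundle $N$. Then $H^0(\Omega^2_X)=H^0(\Omega_Y^2)=0$.

Since $-K_X$ is ample on the exceptional divisor, the rank 2 bundle $\mathcal A=N^*\otimes\omega_Y^{-1}|_\Gamma$ is ample. By adjunction, $N\cong N^*\otimes\det N\cong\mathcal A\otimes\omega_\Gamma$. Hence
$$H^1(N)^*=\operatorname{Hom}(\mathcal A,\mathcal O_\Gamma)=0.$$
So $\Gamma$ lifts inside a lift of $Y$. Blowing up the lifted curve gives a lift of $X$.

### Primitive threefolds

Suppose $X$ is neither such a blow-up nor in the main case. By [Me], [T1, Theorems 1.1, 2.18, 2.23] and [AT, Theorem 1.1], we have $\rho(X)\le3$, and $X$ is one of the following.

**(a)** A toric variety; a quadric or cubic in $\mathbb P^4$; an intersection of two quadrics in $\mathbb P^5$; a quartic in $\mathbb P(1,1,1,1,2)$; a codimension 3 linear section of $\operatorname{Gr}(2,5)$; or a divisor of bidegree $(1,1)$, $(1,2)$ or $(2,2)$ in $\mathbb P^2\times\mathbb P^2$.

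**(b)** A member of $|\mathcal O_P(2)\otimes\mathcal O(2,3)|$, where $P$ is the bundle of rank one quotients of $\mathcal O\oplus\mathcal O(-1,-1)^{\oplus2}$ over $\mathbb P^1\times\mathbb P^1$.

**(c)** A double cover $\pi:X\to Y$ with $\pi_*\mathcal O_X/\mathcal O_Y=L^{-1}$, where $(Y,L)$ is in the table. The last column is a direct Chern class computation, used below.

| $Y$ | $L$ | $c_3(\Omega_Y^1\otimes L^2)$ |
|---|---|---|
| $\mathbb P^3$ | $\mathcal O(3)$ | 104 |
| smooth quadric | $\mathcal O(2)$ | 60 |
| $\mathbb P^2\times\mathbb P^1$ | $\mathcal O(2,1)$ | 40 |
| $\mathbb P^2\times\mathbb P^1$ | $\mathcal O(1,1)$ | 4 |
| smooth $(1,1)$ divisor in $\mathbb P^2\times\mathbb P^2$ | $-K_Y/2$ | 18 |
| blow-up of $\mathbb P^3$ at a point | $-K_Y/2$ | 18 |
| $(\mathbb P^1)^3$ | $-K_Y/2$ | 16 |

**(d)** A sextic in $\mathbb P(1,1,1,2,3)$.

In (c) we have $H^1(L)=H^1(L^2)=0$. So $\pi_*\mathcal O_X$ splits, and $X$ is given in the total space of $L$ by $z^2+az+b=0$, with $a\in H^0(L)$ and $b\in H^0(L^2)$.

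In every case the ambient space and its line bundles are defined over $W$, and the defining equations lift. Thus $X$ lifts. It remains to exhibit a morphism $\varphi$ as in Lemma 1.

In (a), $-K_X$ is very ample.

In (b), $-K_X$ is the restriction of the tautological bundle of $\mathcal O(2,1)\oplus\mathcal O(1,0)^{\oplus2}$. This line bundle on $P$ is globally generated. It embeds the complement of the divisor given by the quotient $\mathcal O(1,0)^{\oplus2}$, and $X$ is not that divisor.

In (c), $-K_X$ is the pullback of the very ample bundle $\omega_Y^{-1}\otimes L^{-1}$. So it suffices to show that $\pi$ is separable. We use the usual Chern class test, as does [KT1]. If $\pi$ is inseparable, then $p=2$ and $a=0$. Then $db$ is a global section of $\Omega^1_Y\otimes L^2$, and it vanishes nowhere because $X$ is smooth. This contradicts the table.

In (d), $X$ is a smooth Cartier divisor, so it avoids the two singular points of the ambient space. In coordinates $x_0,x_1,x_2,y,z$, its equation can therefore be written
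$$f=z^2+a(x,y)z+y^3+b_2(x)y^2+b_4(x)y+b_6(x).$$
The bundle $\omega_X^{-1}$ has weighted degree 2 and defines the double cover $X\to\mathbb P(1,1,1,2)\subset\mathbb P^6$. Suppose this cover is inseparable, so that $p=2$ and $a=0$. Then $\partial_zf=0$ and $\partial_yf=y^2+b_4$. The surface $\Sigma=\{f=\partial_yf=0\}$ is finite over $\mathbb P^2$.

Euler's identity reads $\sum x_i\,\partial_{x_i}f=0$. So $(\partial_{x_i}f)_i$ is a section of the pullback to $\Sigma$ of $\Omega^1_{\mathbb P^2}(6)$. Since $c_2(\Omega^1_{\mathbb P^2}(6))=21\neq0$, this section has a zero. That zero is a singular point of $X$, a contradiction.

Lemma 1 now gives $H^0(\Omega^2_X)=0$ in all four cases. This proves the theorem for every Fano threefold. $\square$

## References

* [AT] M. Asai, H. Tanaka, *Fano threefolds in positive characteristic III*, arXiv:2308.08124.
* [Ch] C. Chevalley, *The Algebraic Theory of Spinors*, Columbia University Press, 1954.
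* [CHNP] A. Corti, M. Haskins, J. Nordström, T. Pacini, *Asymptotically cylindrical Calabi–Yau 3-folds from weak Fano 3-folds*, Geom. Topol. 17 (2013); arXiv:1206.2277.
* [DI] P. Deligne, L. Illusie, *Relèvements modulo p² et décomposition du complexe de de Rham*, Invent. Math. 89 (1987).
* [GJ] F. Gounelas, A. Javanpeykar, *Invariants of Fano varieties in families*, arXiv:1703.05735.
* [GK] G. van der Geer, T. Katsura, *On the height of Calabi–Yau varieties in positive characteristic*, Doc. Math. 8 (2003).
* [Il] L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. École Norm. Sup. 12 (1979).
* [IY] R. Ishizuka, S. Yoshikawa, *Hodge–Tate splitting and Akizuki–Nakano vanishing in positive characteristic*, arXiv:2609.00567.
* [KaT] A. Kanemitsu, H. Tanaka, *Prime Fano threefolds of genus 8 in positive characteristic*, arXiv:2604.08817; *Prime Fano threefolds in positive characteristic*, arXiv:2608.21263.
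* [Kaw] T. Kawakami, *On Kawamata–Viehweg type vanishing for three dimensional Mori fiber spaces in positive characteristic*, Trans. Amer. Math. Soc. 374 (2021).
* [KT1] T. Kawakami, H. Tanaka, *Liftability and vanishing theorems for Fano threefolds in positive characteristic I*, arXiv:2503.10236.
* [KT2] T. Kawakami, H. Tanaka, *Liftability and vanishing theorems for Fano threefolds in positive characteristic II*, arXiv:2404.04764.
* [Me] G. Megyesi, *Fano threefolds in positive characteristic*, J. Algebraic Geom. 7 (1998).
* [Pe] A. Petrov, *Decomposition of de Rham complex for quasi-F-split varieties*, preprint, 2025.
* [SB] N. I. Shepherd-Barron, *Fano threefolds in positive characteristic*, Compositio Math. 105 (1997).
* [T1] H. Tanaka, *Fano threefolds in positive characteristic I*, arXiv:2308.08121.
* [T2] H. Tanaka, *Fano threefolds in positive characteristic II*, arXiv:2308.08122.
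* [T3] H. Tanaka, *Mukai bundles and Brill–Noether generality for prime Fano threefolds in positive characteristic*, arXiv:2608.21260.
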